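\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\op{\operatorname}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{{\bf G}}
\newcommand{\B}{{\bf B}}
\newcommand{\T}{{\bf T}}
\newcommand{\U}{{\bf U}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\centerline{\large\bf A Short Proof of the Decomposition}
\centerline{\large\bf of the Permutation Module on Flag Varieties}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\G$ be a connected reductive group over an algebraically closed field, with Borel subgroup $\B$ and simple roots indexed by $I$, and let $\Bbbk$ be any field. We give a short proof that the permutation module $\Bbbk[\G/\B]$ has exactly $2^{|I|}$ composition factors, namely Xi's modules $E_J$ $(J\subset I)$, and that these are pairwise non-isomorphic. For groups over $\bar{\F}_q$ in cross characteristic this is a theorem of Chen and Dong. The proof needs only the Bruhat decomposition and an elementary lemma on nilpotent groups, and it makes no distinction between characteristics. It also determines all submodules, and it is valid over every infinite ground field.
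\end{abstract}

\section{Introduction}

For a finite group of Lie type, the decomposition of the permutation module on the flag variety depends strongly on the coefficient field. For an infinite reductive group $\G$ the answer is uniform. Xi \cite{X} constructed subquotients $E_J$ of $\Bbbk[\G/\B]$, one for each set $J$ of simple roots, and showed that they are pairwise non-isomorphic. For groups over $\bar{\F}_q$, Xi and Yang \cite{X,Y} proved that the Steinberg module $E_I$ is irreducible, and Dong \cite{D1} treated some further $E_J$. Chen and Dong then proved that every $E_J$ is irreducible, first in cross characteristic \cite[Theorem 3.1]{CD1} and later in defining characteristic \cite{CD2}. Putman and Snowden \cite{PS} proved the irreducibility of the Steinberg module over all infinite fields. Building on their work, Dong \cite{D2} extended the theorem of Chen and Dong to all algebraically closed fields.

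The proof in \cite{CD1} obtains a basis of $E_J$ from the Kazhdan--Lusztig basis, finds Borel-fixed vectors through the modular representation theory of the finite groups $\G(\F_{q^a})$, applies an averaging lemma going back to \cite{Y}, and ends with a double induction in the Weyl group. The proof in \cite{D2} keeps the basis and the double induction. It replaces the middle steps by a non-vanishing theorem for an augmentation map, together with results of \cite{PS} or, in equal characteristic, a separate argument.

The proof given here uses none of these results. It takes place in $\Bbbk[\G/\B]$ itself and has three steps. (1) On any finite set of vectors, the map $\rho$ that collapses each Bruhat cell to its torus-fixed point agrees with an element of $\Bbbk\G$. (2) By one identity in the Weyl group, the same holds for a rank one projection onto the generator $\eta_J$ of $E_J$. (3) Cancelling a longest term of a vector shows that every submodule is generated by some of the $\eta_J$. The theorem is read off from (2) and (3).

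Several ideas come from earlier work. Moving a vector into the span of the torus-fixed points is the strategy of \cite{Y,CD1,PS,D2}, and $\rho$ is Tits's retraction of the building onto an apartment. Lemma \ref{poly} below is a variant of the results behind \cite[Theorem B]{PS}, which are proved there by Hall's theory of nilpotent groups and the Chevalley--Warning theorem. Our proof of it was suggested by Bergelson's PET induction \cite{Be} and Leibman's groups of polynomial maps \cite{L}; an argument in the style of Clifford's theorem takes the place of that induction. The operators in step (2) are close relatives of the operators $\tau_i$ of \cite{CD1}. Lemma \ref{weyl} is an identity in the Hecke group algebra of Hivert and Thi\'ery \cite{HT}, whose simple modules are also indexed by the subsets of $I$.

Section 2 fixes notation and contains two small computations. The main theorem is proved in Section 3. Section 4 extends it to arbitrary infinite fields, and Section 5 raises two questions.

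\section{Notation and Preliminaries}

Let $\F$ be an algebraically closed field, for instance $\bar{\F}_q$, and let $\Bbbk$ be any field. Let $\G$ be a connected reductive group over $\F$, identified with its group of $\F$-points. Fix a Borel subgroup $\B=\T\U$, with maximal torus $\T$ and unipotent radical $\U$. The Weyl group $W$ has simple reflections $s_i$ $(i\in I)$ and length function $\ell$, and $\dot w\in N_\G(\T)$ denotes a representative of $w\in W$. For $J\subset I$ we write $J'=I\setminus J$, $W_J=\langle s_i\mid i\in J\rangle$ and ${\bf P}_J=\B W_J\B$. The longest element $w_J$ of $W_J$ satisfies $w_J^2=1$.

We use the following standard facts about $\G$ (see \cite[\S14]{Bo} and \cite[Ch.~IV, \S2]{Bou}).

\smallskip
\noindent (G1) $\G$ is the disjoint union of the sets $\B w\B=\U\dot w\B$ $(w\in W)$, and each ${\bf P}_J$ is a subgroup.

\smallskip
\noindent (G2) If $\ell(xy)=\ell(x)+\ell(y)$, then $\B x\B\cdot\B y\B=\B xy\B$.

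\smallskip
\noindent (G3) For $i\in I$ there is $z_i\in\B s_i\B$ with $z_i\dot s_i\in\B s_i\B$. (Take $z_i=\dot s_iu$, where $u\ne1$ lies in the $i$-th simple root subgroup.)

\smallskip
\noindent (G4) $\U$ can be realized as a group of upper unitriangular matrices, and there is a cocharacter $\lambda$ of $\T$ with the following property. For each $u\in\U$, the map $t\mapsto\lambda(t)u\lambda(t)^{-1}$ on $\F^\times$ extends to a map $\gamma_u:\F\to\U$ with polynomial entries and $\gamma_u(0)=1$. (Take for $\lambda$ the sum of the positive coroots. It acts on each positive root subgroup by a positive power of $t$.)

\smallskip
We also use two facts about $W$. First, a coset $W_Jy$ has a unique shortest element $y_0$. It is characterized by $\ell(s_iy_0)>\ell(y_0)$ for all $i\in J$, and it satisfies $\ell(xy_0)=\ell(x)+\ell(y_0)$ for $x\in W_J$. The same holds for cosets $yW_J$ (see \cite[1.10]{H}). Second, the vector space $\Bbbk W$ has an associative bilinear product $*$, the {\it Demazure product}, with identity $1$ and
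$$s_i*w=\mbox{the longer of $w$ and $s_iw$}.$$
This is \cite[Theorem 7.1]{H} with parameters $a_s=1$, $b_s=0$. It follows that $x*y=xy$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Since $s_i*s_i=s_i$, it also follows that $w*s_i$ is the longer of $w$ and $ws_i$.

Let $\M=\Bbbk[\G/\B]$, the $\Bbbk\G$-module with basis the cosets $g\B$. We regard $\Bbbk W$ as a subspace of $\M$ by identifying $w$ with $\dot w\B$. As in \cite{X}, for $J\subset I$ we put
$$\eta_J=\sum_{x\in W_J}(-1)^{\ell(x)}x,\qquad \M_J=\Bbbk\G\eta_J,\qquad \M_J'=\sum_{K\supsetneq J}\M_K,\qquad E_J=\M_J/\M_J'.$$
(The module $\M_J$ is written $\M(\op{tr})_J$ in \cite{CD1}.) Note that $\M_\emptyset=\M$. If $J\subset K$, then grouping the terms of $\eta_K$ by cosets of $W_J$ gives $\eta_K\in\Bbbk W\eta_J$, so $\M_K\subset\M_J$.

Define linear maps $\rho:\M\to\Bbbk W\subset\M$ and $\epsilon_J:\M\to\Bbbk$ by
$$\rho(g\B)=w\quad(g\in\B w\B),\qquad
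\epsilon_J(g\B)=\begin{cases}1&\mbox{if }g\in{\bf P}_{J'},\\0&\mbox{otherwise.}\end{cases}$$
If $g\in\B w\B$, we call $\ell(w)$ the {\it length} of the coset $g\B$.

\begin{Lem}\label{eps}
We have $\epsilon_J(\eta_K)=1$ if $K\subset J$, and $\epsilon_J(\M_K)=0$ if $K\not\subset J$.
\end{Lem}
\begin{proof}
In the first case $W_K\cap W_{J'}=\{1\}$. In the second case choose $i\in K\cap J'$. For $g\in\G$ and $x\in W_K$, the element $g\dot x$ lies in ${\bf P}_{J'}$ if and only if $g\dot x\dot s_i$ does. So the terms of $\epsilon_J(g\eta_K)$ cancel in pairs.
\end{proof}

\begin{Lem}\label{weyl}
For $y\in W$ and $J\subset I$ we have
$\eta_J*\bigl(w_{J'}\,(w_{J'}*y)\bigr)=\epsilon_J(y)\,\eta_J$.
\end{Lem}
\begin{proof}
Let $y_0$ be the shortest element of $W_{J'}y$, so that $y=x*y_0$ with $x\in W_{J'}$. Since $w_{J'}*s_i=w_{J'}$ for $i\in J'$, we get $w_{J'}*y=w_{J'}*y_0=w_{J'}y_0$. Thus the left side is $\eta_J*y_0$. If $y\in W_{J'}$, then $y_0=1$ and we are done. Otherwise $\ell(s_iy_0)<\ell(y_0)$ for some $i$, and necessarily $i\in J$. Now $\eta_J*s_i=0$, because $w$ and $ws_i$ have opposite signs and $w*s_i=(ws_i)*s_i$. Hence $\eta_J*y_0=\eta_J*s_i*y_0=0$.
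\end{proof}

\section{Proof of the main theorem}

\begin{Thm}\label{main}
For any field $\Bbbk$, the $\Bbbk\G$-modules $E_J$ $(J\subset I)$ are irreducible and pairwise non-isomorphic. The module $\M$ has exactly $2^{|I|}$ composition factors, each $E_J$ occurring once.
\end{Thm}

Here $|I|$ is the semisimple rank of $\G$. The main theorem of \cite{CD1} is the case where $\F=\bar{\F}_q$ and $\op{char}\Bbbk\ne\op{char}\F$. We begin with two lemmas that do not involve $\G$.

\begin{Lem}\label{nil}
Let $A$ be a subgroup of a nilpotent group $H$, and let $X$ be a $\Bbbk H$-module generated by its $A$-fixed vectors. Then every nonzero submodule $N$ of $X$ contains a nonzero $A$-fixed vector.
\end{Lem}
\begin{proof}
Multiplying $A$ by the terms of the upper central series gives a chain $A=H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_m=H$. We use induction on $m$. If $m=0$, then $A$ fixes all of $X$.

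Let $m>0$, and let $Y$ be the $H_{m-1}$-submodule generated by $X^A$. The translates $hY$ $(h\in H)$ are $H_{m-1}$-submodules with sum $X$. Choose $h_1,\dots,h_r\in H$, with $r$ minimal, such that
$$N'=N\cap(h_1Y+\cdots+h_rY)\ne0.$$
Multiplying by $h_r^{-1}$, we may assume $h_r=1$. Put $Q=h_1Y+\cdots+h_{r-1}Y$. By minimality $N\cap Q=0$, so the $H_{m-1}$-module $N'$ embeds in $(Q+Y)/Q$. This is a quotient of $Y$, so it is generated by $A$-fixed vectors. By induction $N'$ contains a nonzero $A$-fixed vector.
\end{proof}

\begin{Lem}\label{poly}
Let $U$ be a group of upper unitriangular $n\times n$ matrices over an infinite field $\F$, and let $V$ be a $\Bbbk U$-module. Let $v_1,\dots,v_r\in V$, and let $\gamma_1,\dots,\gamma_r:\F\to U$ be maps with polynomial entries. If
$$f(t)=\gamma_1(t)v_1+\cdots+\gamma_r(t)v_r$$
vanishes for all $t\ne0$, then $f(0)=0$.
\end{Lem}
\begin{proof}
Let $A$ be the additive group of $\F$. For every $U$-module $Z$, the semidirect product $\op{Map}(\F,U)\rtimes A$ acts on $\op{Map}(\F,Z)$ by
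$$\bigl((\gamma,a)\varphi\bigr)(t)=\gamma(t)\varphi(t+a).$$
Let $H$ be the subgroup generated by $A$ and $\gamma_1,\dots,\gamma_r$.

To see that $H$ is nilpotent, take $Z=\F^n$ with standard basis $e_1,\dots,e_n$. Let $d\ge1$ bound the degrees of the entries of the $\gamma_j$. Consider the linearly independent maps
$$t\mapsto t^me_i\qquad\bigl(1\le i\le n,\ \ 0\le m\le d(n+1-i)\bigr),$$
ordered first by $i$ and then by $m$. Each generator of $H$ sends each of these maps to itself plus a linear combination of earlier ones. So $H$ acts on their span by unitriangular matrices. This action is faithful: if $(\gamma,a)$ fixes every $e_i$, then $\gamma=1$, and if it also fixes $te_1$, then $a=0$. Hence $H$ is nilpotent.

Now take $Z=V$. The $A$-fixed maps are the constant ones. Let $X$ be the $\Bbbk H$-module they generate, and let $N\subset X$ be the submodule of maps with finite support. Then $f\in N$. Since $\F$ is infinite, $N$ contains no nonzero constant map. So $N=0$ by Lemma \ref{nil}.
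\end{proof}

Call a linear map $\varphi:\M\to\M$ {\it locally inner} if, for every finite subset of $\M$, some element of $\Bbbk\G$ agrees with $\varphi$ on that subset. Linear combinations and composites of locally inner maps are locally inner, and such maps preserve every submodule of $\M$.

\begin{Prop}\label{rho}
The map $\rho$ is locally inner.
\end{Prop}
\begin{proof}
It suffices to treat finitely many cosets $u_j\dot w_j\B$, where $u_j\in\U$, $w_j\in W$ and $1\le j\le r$. Put
$$v=(u_1\dot w_1\B,\dots,u_r\dot w_r\B)\in\M^{\oplus r},\qquad V=\M^{\oplus r}/\Bbbk\G v.$$
Let $v_j\in V$ be the image of the tuple with $\dot w_j\B$ in position $j$ and $0$ elsewhere. For $t\ne0$ the element $\lambda(t)$ of (G4) fixes each $\dot w_j\B$. Hence $\sum_j\gamma_{u_j}(t)v_j$ is the image of $\lambda(t)v$ in $V$, which is zero. Lemma \ref{poly} gives $\sum_jv_j=0$. This says that $(\dot w_1\B,\dots,\dot w_r\B)=av$ for some $a\in\Bbbk\G$.
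\end{proof}

\begin{Prop}\label{proj}
For each $J\subset I$, the map $v\mapsto\epsilon_J(v)\eta_J$ is locally inner.
\end{Prop}
\begin{proof}
For $i\in I$ and $y\in W$ we have $\rho(z_i\dot y\B)=s_i*y$. Indeed, if $\ell(s_iy)>\ell(y)$, then $z_i\dot y\in\B s_iy\B$ by (G2). Otherwise (G3) and (G2) give
$$z_i\dot y=(z_i\dot s_i)(\dot s_i^{-1}\dot y)\in\B s_i\B\cdot\B s_iy\B=\B y\B.$$
For $x\in W$ define $\pi_x:\M\to\M$ by $\pi_x(v)=x*\rho(v)$. Then $\pi_1=\rho$, $\pi_{s_i}=\rho z_i\rho$ and $\pi_x\pi_y=\pi_{x*y}$. So every $\pi_x$ is locally inner by Proposition \ref{rho}. Since $\epsilon_J\rho=\epsilon_J$, Lemma \ref{weyl} shows that the map in question is
$$\sum_{x\in W_J}(-1)^{\ell(x)}\,\pi_x\,\dot w_{J'}\,\pi_{w_{J'}},$$
which is locally inner.
\end{proof}

\begin{Prop}\label{sub}
Every submodule $N$ of $\M$ is the sum of the $\M_J$ that it contains.
\end{Prop}
\begin{proof}
Let $N_0$ be this sum, and suppose that $N_0\ne N$. Choose $v\in N\setminus N_0$ so that the largest length $h$ of a coset occurring in $v$ is minimal and, subject to this, the number of cosets of length $h$ occurring in $v$ is minimal. Let $g\B$ be one of these cosets, with $g\in\U\dot w$ and coefficient $c\ne0$. Put
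$$J=\{i\in I\mid\ell(ws_i)<\ell(w)\}.$$
Then $w$ is the shortest element of $wW_{J'}$ and the unique longest element of $wW_J$.

By (G2), a coset in $g{\bf P}_{J'}$ other than $g\B$ has length $\ell(w)+\ell(y)>h$ for some $1\ne y\in W_{J'}$, so it does not occur in $v$. Thus $\epsilon_J(g^{-1}v)=c$. By Proposition \ref{proj} we get $\eta_J\in N$, and so $\M_J\subset N_0$.

On the other hand, $g\eta_J$ is $g\B$ plus a combination of cosets of length less than $h$. Hence $v-cg\eta_J\in N\setminus N_0$ contradicts the choice of $v$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
By Lemma \ref{eps}, $\epsilon_J$ vanishes on $\M_J'$ but not on $\eta_J$, so $E_J\ne0$. Let $N$ be a proper submodule of $\M_J$. If $\M_K\subset N$, then $K\ne J$ and $\epsilon_K(\M_J)\ne0$, so $K\supsetneq J$ by Lemma \ref{eps}. Proposition \ref{sub} now gives $N\subset\M_J'$. Therefore $E_J$ is irreducible.

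Let $J\ne K$, say $K\not\subset J$. Suppose that a homomorphism $E_J\to E_K$ sends the class of $\eta_J$ to the class of $v\in\M_K$. By Lemma \ref{eps} and Proposition \ref{proj}, there is $a\in\Bbbk\G$ with $a\eta_J=\eta_J$ and $av=0$. So the homomorphism is zero, and $E_J\not\cong E_K$.

Finally, list the subsets of $I$ as $J_1,\dots,J_{2^{|I|}}$ in order of non-increasing size. Put $N_0=0$ and $N_r=\M_{J_1}+\cdots+\M_{J_r}$, so that $N_{2^{|I|}}=\M$. Since $\M_{J_r}'\subset N_{r-1}$, the module $N_r/N_{r-1}$ is a quotient of $E_{J_r}$. It is nonzero, because $\epsilon_{J_r}$ vanishes on $N_{r-1}$ but not on $\eta_{J_r}$. Thus the $N_r$ form a composition series with factors $E_{J_r}$. \qed

\medskip
The formation of $E_J$ commutes with extension of $\Bbbk$, so each $E_J$ is absolutely irreducible. The proof also gives the whole submodule lattice.

\begin{Cor}\label{lattice}
The map $\mathcal{A}\mapsto\sum_{J\in\mathcal{A}}\M_J$ is an isomorphism from the lattice of upward closed families of subsets of $I$ to the lattice of submodules of $\M$.
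\end{Cor}
\begin{proof}
The map preserves inclusions, and it is surjective by Proposition \ref{sub}. By Lemma \ref{eps}, $\mathcal{A}$ is the set of all $K$ such that $\epsilon_K$ is nonzero on $\sum_{J\in\mathcal{A}}\M_J$. So the map is injective and its inverse preserves inclusions.
\end{proof}

\section{Reductive groups over infinite fields}

Let $\G$ now be a connected reductive group over an arbitrary infinite field $\F$. Let $\B$ be a minimal parabolic $\F$-subgroup, with unipotent radical $\U$ and maximal split torus ${\bf S}$. Let $\T$ be the centralizer of ${\bf S}$ in $\G$, and let $W$ be the relative Weyl group, with simple reflections indexed by $I$. Define $\M=\Bbbk[\G(\F)/\B(\F)]$, $\M_J$ and $E_J$ as before.

\begin{Thm}\label{gen}
Theorem \ref{main} and Corollary \ref{lattice} hold for the group $\G(\F)$.
\end{Thm}
\begin{proof}
The proofs use only (G1)--(G4) and the fact that $\F$ is infinite. The groups $\B(\F)=\U(\F)\T(\F)$ and $N_\G({\bf S})(\F)$ form a Tits system in $\G(\F)$ with Weyl group $W$ (see \cite[Theorem 21.15]{Bo}). Properties (G1) and (G2) follow. So does (G3), since in a Tits system $\dot s_i\B(\F)\dot s_i$ meets $\B(\F)s_i\B(\F)$.

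For (G4), take a cocharacter $\lambda$ of ${\bf S}$ that is positive on the positive relative roots. Then $\U$ consists of the elements $u$ with $\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1$ (see \cite[13.4 and 15.1]{S}). Embed $\G$ in $GL_n$ over $\F$ so that $\lambda(t)=\op{diag}(t^{a_1},\dots,t^{a_n})$ with $a_1\ge\cdots\ge a_n$. The entries of $\lambda(t)u\lambda(t)^{-1}$ are $t^{a_i-a_j}u_{ij}$. The limit condition forces $u$ to be upper unitriangular and these entries to be polynomials in $t$.
\end{proof}

The module $E_I=\M_I$ is the span of the apartment classes, that is, the Steinberg module. So Theorem \ref{gen} includes the main results of both \cite{D2} and \cite{PS}.

\section{Further questions}

\noindent $\bullet$ Let $\theta$ be a character of $\T$. Chen and Dong \cite{CD3} decomposed $\Bbbk\G\otimes_{\Bbbk\B}\theta$ for $\F=\bar{\F}_q$ in cross characteristic. For which $\F$, $\Bbbk$ and $\theta$ does the method above adapt to this module?

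\smallskip
\noindent $\bullet$ What remains true for Kac--Moody groups over infinite fields? There $W$ may be infinite and $\U$ need not be nilpotent, so Lemmas \ref{weyl} and \ref{poly} would both need substitutes.

\end{document}
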